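\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calD}{{\mathcal{D}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calJ}{{\mathcal{J}}}
\newcommand{\calK}{{\mathcal{K}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\idl}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Convex hulls of exp-log curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex set is entropy representable if it is a projection of a set defined by finitely many operator relative entropy inequalities. We prove that the closed convex hull of every curve in $\R^n$ that is definable in the real exponential field has this property. In particular, minimizing a univariate signomial with arbitrary real exponents has an exact formulation as a finite conic program. Semidefinite, exponential and power cones together are not enough for this, even for monomial curves in $\R^4$. Exact representations were previously available for semialgebraic curves, and for signomials with at most four terms.
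\end{abstract}

\maketitle

\section*{Introduction}

The operator relative entropy of two positive definite real symmetric $k\times k$ matrices is
$$D(X\|Y)\>=\>-X^{1/2}\log\bigl(X^{-1/2}YX^{-1/2}\bigr)X^{1/2}.$$
Let $\calK_k$ be the closure of the set of triples $(X,Y,T)$ for which $T-D(X\|Y)$ is positive semidefinite (psd). This is a convex cone \cite{fsp}, and $\calK_1$ is the usual exponential cone. The cones $\calK_k$ are among the building blocks of quantum relative entropy programming \cite{fff}. They have explicit self-concordant barriers \cite{fs}, so interior point methods apply to them.

Conic programming over the $\calK_k$ includes semidefinite programming, and it can express Umegaki's quantum relative entropy \cite{fsp}. Fawzi and Saunderson \cite{fs} proposed to investigate which sets have lifted representations in terms of quantum relative entropy, in analogy with the theory of spectrahedral shadows. We consider this question for the operator cones $\calK_k$, and answer it for convex hulls of curves.

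The basic example is a univariate signomial $\sum_ic_ix^{\alpha_i}$ with real exponents. Minimizing it over an interval means minimizing a linear function over the convex hull of the curve $(x^{\alpha_1},\dots,x^{\alpha_n})$. When the exponents are rational, this is a semidefinite program, see \cite{avsch}. For real exponents there is the SAGE relaxation of Chandrasekaran and Shah \cite{cs}, which uses $\calK_1$. As a test for global non-negativity it is exact for up to four terms, but not for five \cite[Sect.~6]{mcw}.

Our main result (Theorem \ref{main}) says that the closed convex hull of any one-dimensional set definable in $\R_{\exp}=(\R,+,\cdot,\exp)$ has an exact lifted representation over finitely many cones $\calK_k$. This covers signomials with any number of terms, exponential polynomials $\sum_ip_i(t)e^{\alpha_it}$ with real $\alpha_i$, and linear combinations of Gaussian densities, on bounded or unbounded intervals. Every representable set is definable in $\R_{\exp}$, so no larger class of convex hulls can be expected (Corollary \ref{iff}). The matrix cones are really needed: For incommensurable exponents, the convex hull of $(x^{\alpha_1},\dots,x^{\alpha_4})$ cannot be represented by semidefinite, exponential and power cones (Proposition \ref{scalar}).

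The closest earlier result is Scheiderer's theorem that closed convex hulls of semialgebraic curves are spectrahedral shadows \cite{s1}, with the optimal matrix size found in \cite{s3}. Like \cite{s2,s3}, we localize to half-branches and look for certificates in a tensor product with a non-archimedean field. In the semialgebraic case, Taylor remainders are controlled by ideal membership in this tensor product. For transcendental functions this fails, and we use two-sided inequalities instead. Moreover, one half-branch may now involve several incomparable rates of growth. The proof uses compactness, and it gives no bound for the number or the size of the matrices.

Section \ref{sectmain} states the results, and Section \ref{sectred} reduces them to a nichtnegativstellensatz. Sections \ref{secttaylor} and \ref{sectpoint} provide certificates for Taylor remainders and pointwise estimates. After an overview in Section \ref{sectoutline}, the central step is carried out in Sections \ref{sectexp1} and \ref{sectexp2}. The main theorem is proved in Section \ref{sectproof}, and the negative result in Section \ref{sectscalar}.

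\section{Main result}\label{sectmain}

\begin{lab}
Unless stated otherwise, \emph{definable} means definable in $\R_{\exp}$ with parameters. This structure is o-minimal \cite{wi}, and we use the standard consequences freely.
\end{lab}

\begin{dfn}
A set $K\subseteq\R^n$ is \emph{entropy representable} if
$$K\>=\>\bigl\{x\in\R^n\colon\exists\,y\in\R^m\ \ \ell(x,y)\in\calK_{k_1}\times\cdots\times\calK_{k_r}\bigr\}$$
for some affine-linear map $\ell$.
\end{dfn}

Since $(X,X,0)\in\calK_k$ if and only if $X$ is psd, all spectrahedral shadows are entropy representable. The class is closed under finite intersections, Minkowski sums, and affine images and preimages.

\begin{thm}\label{main}
Let $S\subseteq\R^n$ be a definable set of dimension at most one. Then the closed convex hull of $S$ is entropy representable.
\end{thm}

\begin{cor}\label{iff}
Let $K\subseteq\R^n$ be a compact convex set whose extreme points form a set of Hausdorff dimension less than two. Then $K$ is entropy representable if and only if $K$ is definable.
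\end{cor}

\begin{proof}
The cones $\calK_k$ are definable, by the spectral theorem. Conversely, if $K$ is definable then so is its set of extreme points, and this set has dimension $\le1$.
\end{proof}

\begin{lab}\label{dual}
Let $\calD_k$ be the cone of all triples $(A_0,A_1,A_2)$ of symmetric $k\times k$ matrices such that
$$A_0+xA_1-(\log x)A_2\quad\text{is psd for all }x>0.$$
Letting $x\to0$ shows that $A_2$ is psd. For such a triple we have
$$\tr(A_0X)+\tr(A_1Y)+\tr(A_2T)\>\ge\>0\quad\text{for all }(X,Y,T)\in\calK_k.$$
Indeed, positive definite $X,Y$ can be written $X=\sum_iv_iv_i^\top$ and $Y=\sum_ix_iv_iv_i^\top$ with a basis $(v_i)$, and then $D(X\|Y)=-\sum_i(\log x_i)v_iv_i^\top$. On the other hand, $\calK_k$ contains $(vv^\top,\,xvv^\top,\,-(\log x)vv^\top)$ for all $v\in\R^k$ and $x>0$. So $\calD_k$ is the dual cone of $\calK_k$.
\end{lab}

Theorem \ref{main} follows from its conic version, applied to $\{1\}\times S$:

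\begin{thm}\label{main2}
Let $C\subseteq\R^n$ be the closed convex cone generated by a definable set of dimension $\le1$. Then $C$ is entropy representable, and the dual cone $C^*$ has a lifted representation over a finite product of cones $\calD_k$.
\end{thm}

For example, $C^*$ may be the cone of all signomials with given real exponents that are non-negative on a given interval.

\section{First reductions}\label{sectred}

\begin{lab}
Let $\calH$ be the field of germs at $+\infty$ of definable functions, with identity germ $t$. It is an elementary extension of $\R_{\exp}$ and is closed under differentiation. All subrings of $\calH$ are assumed to contain $\R$.

The letter $R$ denotes an arbitrary proper elementary extension of $\R_{\exp}$, and $\calO$ is its ring of finite elements. A \emph{point} is a positive infinite element of $R$. Two points lie in the same \emph{galaxy} (resp.\ \emph{monad}) if their difference is finite (resp.\ infinitesimal). An \emph{interval} is a set $[a,b]$ or $[a,\infty)$ in $R$, where $a<b$ are points.

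Put $\calA=\calH\otimes_\R R$. We regard the elements of $\calA$ as functions on the set of points. A nonzero element has only finitely many zeros, by o-minimality and since linearly independent germs have nonzero Wronskian. Facts from calculus, like the remainder formula for Hermite interpolation, hold for these functions by transfer.
\end{lab}

\begin{lab}\label{rules}
Let $\Sigma\subseteq\calA$ be the set of finite sums of elements
\begin{equation}\label{gen}
v^\top\bigl(A_0+hA_1-(\log h)A_2\bigr)v
\end{equation}
with $k\ge1$, $v\in\calH^k$, $0<h\in\calH$ and $(A_0,A_1,A_2)\in\calD_k(R)$. The list of the pairs $(v,h)$ is the \emph{format} of such a sum. We get the same set $\Sigma$ if we allow $v\in\calA^k$, or replace $h$ with $ch$ where $0<c\in R$, since the constants can be moved into the matrices. Write $f\succeq g$ if $f-g\in\Sigma$. This implies $f\ge g$ at all points. We abbreviate ``sum of squares in $\calA$'' by \emph{sos}, and use the following rules throughout.
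\begin{itemize}
\item[(a)] $\Sigma$ contains all sos and is closed under multiplication by sos. Hence inequalities $\preceq$ between sos can be multiplied with each other.
\item[(b)] Positive elements of $\calH$ and of $R$ are squares. For $\rho\in\calH+R$, a polynomial in $\rho$ that is non-negative on $R$ is sos. So is a Laurent polynomial in $e^\rho$ that is non-negative on $R_{>0}$.
\item[(c)] If $\pm f\preceq m$, and if $g^+\pm g$ are sos, then $\pm gf\preceq g^+m$. One may always take $g^+=1+g^2$.
\end{itemize}
Rule (c) follows from $2(g^+m\mp gf)=(g^++g)(m\mp f)+(g^+-g)(m\pm f)$.
\end{lab}

\begin{thm}\label{nns}
Every $f\in\calA$ that is non-negative at all points lies in $\Sigma$.
\end{thm}

\begin{proof}[Proof of \ref{nns} $\Rightarrow$ \ref{main2}]
We combine compactness, as in \cite{s2}, with the passage from factorizations to lifts in \cite{gpt}. After dividing out the lineality space we may assume that $C$ is pointed. Scale the nonzero generators to unit length and take the closure. This gives a compact definable set $S$ of dimension $\le1$ whose conic hull is $C$.

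Let $\gamma\colon(0,\infty)\to S$ be definable. For a fixed format, the $\lambda\in C^*$ for which the germ $\idl{\lambda,\gamma}$ is a sum of this format form a definable set. By Theorem \ref{nns} these sets cover $C^*(R)$, for every $R$. By the compactness theorem, a single format $(v_j,h_j)_j$ therefore works for all $\lambda\in C^*$. Only finitely many germs are involved, so there is a real number $c$ such that all linear relations between them hold for $t\ge c$. By \ref{dual} we obtain
$$\idl{\lambda,\gamma(t)}\>=\>\idl{b(\lambda),a(t)}\qquad(\lambda\in C^*,\ t\ge c)$$
with $a(t)\in\calK:=\prod_j\calK_{k_j}$ and $b(\lambda)\in\calK^*$. The convex cone
$$\bigl\{x\colon\exists\,a\in\calK\ \ \forall\lambda\in C^*\ \ \idl{\lambda,x}=\idl{b(\lambda),a}\bigr\}$$
is entropy representable, since the equations define a linear subspace. It is contained in $C$ and contains the tail $\gamma([c,\infty))$.

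Each element of $S$ has finitely many half-branches, and each of them can be parametrized with $t\to\infty$. Allowing constant $\gamma$ as well, the compact set $S$ is therefore covered by finitely many such tails. So $C$ is the sum of the corresponding cones. Moreover, $\lambda\in C^*$ if and only if for each of these tails there is $b\in\calK^*$ with $\idl{\lambda,\gamma(t)}=\idl{b,a(t)}$ for $t\ge c$. This represents $C^*$.
\end{proof}

Theorem \ref{nns} will be proved for larger and larger subfields of $\calH$. The induction needs a version for intervals.

\begin{dfn}\label{exact}
Let $w,s\in\calH$ tend to $+\infty$. A subring $G\subseteq\calH$ is \emph{$w$-reducible} if, for every $R$, every interval $I$ and every $f\in G\otimes R$ with $f\ge0$ on $I$, there is $Q\in R[w^q\colon q\in\Q]$ with $f\succeq Q$ and $Q\ge0$ on $I$.

A subfield $F\ni s$ is \emph{exact with respect to $s$} if the following hold for every $R$ and $f\in F\otimes R$:
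\begin{itemize}
\item[(E1)] If $f\ge0$ at all points, then $f\in\Sigma$.
\item[(E2)] If $f\ge0$ on an interval $[a,b]$, then $f\succeq(s-s(a))S_1+(s(b)-s)S_2$ for some sums of squares $S_1,S_2$ in $F\otimes R$. The same holds for $[a,\infty)$, without the last term.
\end{itemize}
\end{dfn}

\begin{lem}\label{redexact}
A $w$-reducible ring $G$ satisfies \textup{(E1)}. If $G$ is also a real closed field that contains $w$ and is closed under $d/dw$, then $G$ is exact with respect to every $s\in G$ that tends to $+\infty$. The field $\R(t)$ is exact with respect to $t$.
\end{lem}

\begin{proof}
A polynomial in $W$ that is non-negative on $[A,B]$ has the form $S_0+(W-A)S_1+(B-W)S_2$ with sums of squares $S_i$, and similarly for $[A,\infty)$. By o-minimality, an element $f$ that is non-negative at all points is non-negative on $[c,\infty)$ for some real $c$. The last assertion follows by clearing denominators.

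Let $f\in G\otimes R$ be non-negative at all points. In an elementary extension of $R$, choose $a>\R$ smaller than all points of $R$. There we have $f\succeq Q$ with $Q\ge0$ on $[a,\infty)$. For a fixed format and fixed exponents of $Q$, this is a first order condition on $a$ over $R$. By o-minimality it holds for all large real $a$. Write $Q$ as a Laurent polynomial in $W=w^{1/n}$. For real $a$ the germ $W-W(a)$ is a square, so $Q$ is sos. This proves (E1).

For (E2) it remains to replace $W$ by $s$. Use $s$ as the parameter, and note that $W'\in G$ is positive. If $W$ is convex, then $W-W(a)\ge W'(a)(s-a)$ and $W(b)-W\ge W'\cdot(b-s)$ at all points. If $W$ is concave, the same holds with the factors $W'$ and $W'(b)$, respectively. By (E1) these inequalities hold with $\succeq$.
\end{proof}

\begin{lab}\label{param}
If $s\in\calH$ tends to $+\infty$, composition with the inverse function of $s$ is an automorphism of $\calH$ that preserves $\Sigma$. So any such $s$ can be used as the parameter in place of $t$.
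\end{lab}

\section{Certificates for Taylor remainders}\label{secttaylor}

In this section $\rho$ is an element of $\calH+R\subseteq\calA$.

\begin{lem}\label{elem}
\begin{itemize}
\item[(a)] $e^\rho\succeq1+\rho$.
\item[(b)] $e^{\lambda\rho}\preceq1+e^\rho$ for real $0\le\lambda\le1$. Hence $e^{\lambda\rho}\preceq3\cosh\rho$ for $|\lambda|\le1$.
\item[(c)] $(1-e^\rho)^2\preceq\rho^2(1+e^\rho)^2$.
\item[(d)] If $\pm g\preceq E$ and $E-1$ is sos, then $g^2\preceq E^3$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (a) is \eqref{gen} with $k=1$. For (b), apply (a)to $-\lambda\rho$ and $(1-\lambda)\rho$, add with weights $1-\lambda$ and $\lambda$, and multiply by $e^{\lambda\rho}$. For (c) put $y=e^\rho$. By (a) we have $\rho y^2\succeq y^2-y$ and $-\rho\succeq1-y$, hence $\rho(y^2-1)\succeq(y-1)^2$. Now use $\rho^2(y+1)^2+(y-1)^2\succeq2\rho(y^2-1)$. In (d), the element
$$2E(E^2-g^2)\>=\>(E+g)^2(E-g)+(E-g)^2(E+g)$$
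lies in $\Sigma$, so $g^2\preceq Eg^2\preceq E^3$.
\end{proof}

The matrix cones enter through the next lemma. It rests on the Stieltjes representation of the logarithm, which is also the basis of \cite{fsp}. A function \emph{vanishes doubly} on a multiset if its order of vanishing at each element is at least twice the multiplicity.

\begin{lem}\label{loglem}
Let $\rho_1,\dots,\rho_k\in\calO$ with $k\ge1$. There is $\Lambda\in\calO[x]$ of degree $<2k$ such that $\Lambda(x)-\log x$ vanishes doubly on $e^{\rho_1},\dots,e^{\rho_k}$, and such that $\Lambda(e^\rho)\succeq\rho$. The coefficients of $\Lambda$ are bounded in terms of $k$ and a real bound for the $|\rho_i|$.
\end{lem}

\begin{proof}
First let the $\rho_i$ be real, and put $p(x)=\prod_i(x-e^{\rho_i})$. For $y>0$ let $r_y\in\R^k$ be the coefficient vector of the polynomial
$$\frac{1-p(x)/p(-y)}{x+y},$$
and let $e_0\in\R^k$ be that of the constant $1$. Then $r_y=e_0/y+O(y^{-2})$ as $y\to\infty$. For $x>0$, the psd matrix
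$$\int_0^\infty\frac{\bigl(e_0-(x+y)r_y\bigr)\bigl(e_0-(x+y)r_y\bigr)^\top}{x+y}\,dy$$
equals $A_0+xA_1-(\log x)e_0e_0^\top$, where
$$A_0=\int_0^\infty\Bigl(\frac{e_0e_0^\top}{1+y}-e_0r_y^\top-r_ye_0^\top+y\,r_yr_y^\top\Bigr)dy,\qquad A_1=\int_0^\infty r_yr_y^\top\,dy.$$
Both integrals converge, locally uniformly in the $\rho_i$. With $v=(1,x,\dots,x^{k-1})^\top$ put $\Lambda=v^\top(A_0+xA_1)v$. Then
$$\Lambda(x)-\log x\>=\>p(x)^2\int_0^\infty\frac{dy}{p(-y)^2(x+y)}.$$
The existence of bounded $A_0,A_1$ with $(A_0,A_1,e_0e_0^\top)\in\calD_k$ and with the required vanishing is a first order statement. So it holds over $R$. Finally substitute $x=e^\rho$.
\end{proof}

\begin{prop}\label{taylor}
Let $g\in\calO[X,e^X,e^{-X}]$ vanish doubly on $\rho_1,\dots,\rho_k\in\calO$. Put $\omega=\prod_i(\rho-\rho_i)$ and $\chi=\prod_i(1-e^{\rho-\rho_i})$. Then
$$\pm g(\rho)\>\preceq\>C\chi^2\cosh(K\rho)\>\preceq\>C'\omega^2\cosh(K'\rho).$$
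The integers $C,C',K,K'$ depend only on $k$, on the degrees of $g$, and on a real bound for the $\rho_i$ and the coefficients of $g$.
\end{prop}

\begin{proof}
Put $y=e^\rho$. Let $\mathcal M$ be the set of all $f\in\calA$ with $\pm f\preceq C\chi^2\cosh(K\rho)$ for some integers $C,K$. By \ref{rules}(b), it contains every Laurent polynomial in $y$ over $\calO$ that vanishes doubly on the $e^{\rho_i}$. By \ref{rules}(c) it is a module over $\calO[\rho,y,y^{-1}]$, since $\rho^2\preceq(2\cosh\rho)^3$ by Lemma \ref{elem}(a) and (d).

Lemma \ref{loglem}, applied to $\rho$ and to $-\rho$, gives polynomials with
$$0\>\preceq\>\Lambda(y)-\rho\>\preceq\>\Lambda(y)+\Lambda_1(y^{-1}).$$
The right hand side lies in $\mathcal M$, so $\rho\equiv\Lambda(y)$ modulo $\mathcal M$. Therefore $g(\rho)$ is congruent to a Laurent polynomial that vanishes doubly on the $e^{\rho_i}$, and so $g(\rho)\in\mathcal M$. The second inequality follows from Lemma \ref{elem}(c), factor by factor. Every step is uniform in the stated sense.
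\end{proof}

\section{Pointwise estimates}\label{sectpoint}

\begin{lab}
We write $f\lesssim g$ if $|f|\le Cg$ for a real constant $C$, at all points or on the set indicated, and $f\asymp g$ if $f\lesssim g\lesssim f$. For a finite multiset $Z$ in $R[i]$ put
$$\Pi_Z\>=\>\prod_{z\in Z}\min\{1,|t-z|\}.$$
Replacing the elements of $Z$ by their real parts does not increase $\Pi_Z$.
\end{lab}

\begin{lem}\label{prep}
Let $G\subseteq\calH$ be a differential subfield with $\log|h|=O(t)$ for all $h\in G^*$. Let $0\ne f\in V\otimes R$, where $V\subseteq G$ is a real vector space of dimension $n$, and put $N_f=\sum_{j<n}|f^{(j)}|$.
\begin{itemize}
\item[(a)] $f^{(j)}\lesssim N_f$ for each $j$, and $N_f(y)\le e^{C|x-y|}N_f(x)$ for a real $C$ and all points $x,y$.
\item[(b)] $|f|\asymp N_f\Pi_Z$ for a finite conjugation invariant multiset $Z$, whose real parts are points and whose imaginary parts are infinitesimal.
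\item[(c)] $N_f(x)$ is comparable to the maximum of $|f|$ on any interval of length one within bounded distance from $x$.
\end{itemize}
\end{lem}

By (a), the choice of $V$ changes $N_f$ only up to $\asymp$. We put $N_0=0$.

\begin{proof}
The space $V$ is the kernel of an operator $(D-g_n)\cdots(D-g_1)$, where $D=d/dt$ and the $g_i$ are logarithmic derivatives of elements of $G^*$. By l'H\^opital's rule the $g_i$ are bounded, and so are their derivatives. Hence $f$ solves a monic linear equation of order $n$ with bounded coefficients, which gives (a).

Let $Z_0$ be the set of points where one of the nonzero functions $f^{(j)}$, $j<n$, vanishes. Given $x$, choose $j<n$ with $|f^{(j)}(x)|\ge N_f(x)/n$. By (a) we have $|f^{(j)}|\gtrsim N_f(x)$ within a real distance $c>0$ from $x$. Let $d=\min\{c,\dist(x,Z_0)\}$. If a function has no zero in $(x-d,x+d)$ and its derivative has absolute value $\ge\lambda$ there, then its own absolute value is $\ge\lambda d/2$ on the middle half. Applying this $j$ times gives
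$$|f|\>\gtrsim\>N_f\,\Pi_{Z_0}^n.$$
So it suffices to prove (b) in a small real neighborhood of each $z\in Z_0$. Let $Z_1$ be the part of $Z_0$ in the monad of $z$. Let $\pi$ be the Hermite interpolant of $f$ on $Z_1$, each node taken $n+1$ times. Then $f-\pi\lesssim N_f\Pi_{Z_1}^{n+1}$ near $z$, and so $|f|\asymp|\pi|$ in a small real neighborhood. As a polynomial in $t-z$, the quotient $\pi/N_f(z)$ has finite coefficients, not all of them infinitesimal. Hence $|\pi|\asymp N_f\prod_\zeta|t-\zeta|$ in a smaller real neighborhood, where $\zeta$ runs through the roots of $\pi$ that are infinitely close to $z$. This proves (b), and (c) follows.
\end{proof}

\begin{dfn}\label{slow}
A differential subfield $F\ni t$ of $\calH$ is \emph{slow} if it contains a germ $u$ tending to $+\infty$ such that, with $v=\log u$,
\begin{itemize}
\item[(S1)] $v=o(t)$, and $\log|h|=O(v)$ for all $h\in F^*$,
\item[(S2)] $u=t$ or $v\in F$.
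\end{itemize}
\end{dfn}

Fix such $F$ and $u$. The $g_i$ in the previous proof now tend to zero. So for $0\ne q\in F\otimes R$ and large $j$, the function $q^{(j)}/N_q$ has infinitesimal values. Note also that $v'$ has infinitesimal values, and that $\log u'$ is Lipschitz as a function of $v$, with a real constant. Put
$$M(x,y)\>=\>\bigl(1+(x-y)^2\bigr)\Bigl(\frac{u(x)}{u(y)}+\frac{u(y)}{u(x)}\Bigr).$$
Then $M(x,y)\lesssim e^{\epsilon|x-y|}$ for each real $\epsilon>0$.

\begin{lem}\label{temper}
Let $0\ne q\in F\otimes R$.
\begin{itemize}
\item[(a)] $|q|\asymp e^\lambda|P(u)|$, where $P$ is a monic polynomial over $R$ and $\lambda$ is Lipschitz as a function of $v$, with a real constant.
\item[(b)] $N_q(y)\lesssim M(x,y)^KN_q(x)$ for an integer $K$ and all points $x,y$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{prep} with the parameter $v$. For $\zeta=\zeta_1+i\zeta_2$ with $\zeta_2$ infinitesimal, put $\upsilon=e^{\zeta_1}(1+i\zeta_2)$. Then $\min\{1,|v-\zeta|\}\asymp|u-\upsilon|/\max\{u,|\upsilon|\}$, which gives (a). By the mean value theorem, there is an integer $K$ such that
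\begin{equation}\label{factor}
|u(x)-\upsilon|\gtrsim u'(x)\quad\Longrightarrow\quad|u(y)-\upsilon|\lesssim M(x,y)^K\,|u(x)-\upsilon|.
\end{equation}
After moving $x$ by at most $1$, the hypothesis holds for all roots $\upsilon$ of $P$. Now (b) follows from (a) and Lemma \ref{prep}(c).
\end{proof}

\section{Overview of the proof}\label{sectoutline}

Every finite subset of $\calH$ lies in a field that is built in finitely many steps. In a suitable parameter, each step starts from a slow field $F$, adjoins the exponentials $e^{\alpha t}$ $(\alpha\in\R)$, and then adjoins certain implicit functions. The implicit functions are handled by Newton's method. The main task is to show that the ring $F[e^{\R t}]$ is $e^t$-reducible when $F$ is exact.

Let $f=\sum_\alpha p_\alpha e^{\alpha t}$ be non-negative on an interval, with $p_\alpha\in F\otimes R$. Each term can be bounded from below, in the sense of $\preceq$, by an exponential sum with rational exponents. The error can be made small, and can be made to vanish at prescribed nodes. But it grows slightly faster than the term itself (Proposition \ref{approx}). This is harmless unless the term dominates $f$ on an infinitely long range.

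Such dominant terms must be removed exactly. Their coefficients are almost non-negative on their ranges, so one wants to apply (E2) and to multiply by a square that cuts off. The difficulty is that a zero of $f$ far inside the range may force $p_\alpha$ to be slightly negative. This is repaired in Proposition \ref{gapprop}.

\section{Adjoining exponentials, I}\label{sectexp1}

In this section and the next, $F$ is a slow field that is exact with respect to $t$. We write $\calE=R[e^{qt}\colon q\in\Q]$. When a point $\xi$ is fixed, we put $r=t-\xi$ and $U=u/u(\xi)$.

\begin{lem}\label{growth}
Let $g\in\calO[r,U,U^{-1}]$, for example $g=M(\xi,t)^K$. For every real $\epsilon>0$ there is a real $C$ with $\pm g\preceq C\cosh(\epsilon r)$.
\end{lem}

\begin{proof}
The elements with this property form an $\calO$-module. By Lemma \ref{elem}(d) it is closed under squaring, so it is a ring. It contains $r$ by Lemma \ref{elem}(a). If $u=t$, then $0\preceq U^{\pm1}\preceq2+r^2$ by (E1).

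Otherwise $v\in F$. Let $h=U^{\pm1}$ and $\rho=\pm\epsilon r$, so that $\log h$ lies between $0$ and $\rho/2$. By Lemma \ref{elem}(a),
$$e^\rho+e^{-\rho}\>\succeq\>h(1+\rho-\log h)+1-\rho\>=\>h+\bigl[1+(h-1)\rho-h\log h\bigr].$$
The bracket lies in $F\otimes R$, and at all points it is $\ge1+(h-2)\log h\ge0$. By (E1) it lies in $\Sigma$.
\end{proof}

\begin{lab}\label{chi}
For a finite multiset $Z$ of points and a rational number $0<\delta\le1$, put
$$\chi(Z,\xi,\delta)\>=\>\prod_{z\in Z}\bigl(1-e^{\pm\delta(t-z)}\bigr)\>\in\>\calE,$$
with sign $+$ if $z\ge\xi$, and sign $-$ otherwise. On all of $R$ we have
$$\Pi_Z\>\lesssim\>|\chi(Z,\xi,\delta)|\>\le\>\Pi_Z\,e^{|Z|\delta|r|}.$$
\end{lab}

\begin{prop}\label{approx}
Let $q\in F\otimes R$ and $\beta\in\R$. Let $\xi$ be a point, $Z$ a finite multiset of points, and $\epsilon>0$ a real number. There are $Q,E\in\calE$ with
$$\pm(qe^{\beta t}-Q)\>\preceq\>E,\qquad E\>\le\>\epsilon\,N_q(\xi)\,\Pi_Z\,e^{\beta t+\epsilon|r|}\quad\text{at all points}.$$
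\end{prop}

\begin{proof}
We may assume $N_q(\xi)=1$, and we are free to enlarge $Z$. Write $k=|Z|$.

\emph{Step 1.} Suppose that $Z$ lies in the galaxy of $\xi$, that $\beta=0$, and that $q=\pi(r)$ is a polynomial over $\calO$ of degree $d$. Add copies of $\xi$ to $Z$ until $2k>d$. For small rational $\delta>0$, let $\Lambda$ be the polynomial of degree $<2k$ such that $\delta^d\pi(X/\delta)-\Lambda(e^X)$ vanishes doubly on the nodes $\delta(z-\xi)$. Its coefficients are bounded independently of $\delta$. Proposition \ref{taylor} with $\rho=\delta r$ gives $\pm(q-\delta^{-d}\Lambda(e^{\delta r}))\preceq E$, where $E\in\calE$ and
$$E\>\le\>C\delta^{2k-d}\omega^2e^{K\delta|r|},\qquad\omega=\prod_{z\in Z}(t-z).$$
Here $C,K$ do not depend on $\delta$. So it suffices to take $\delta$ small.

\emph{Step 2.} Let $Z$ lie in the galaxy of $\xi$, with $q$ and $\beta$ arbitrary. Fix a rational $0<\epsilon_1<\epsilon/10$. Take $k$ so large that $\eta=N_{q^{(2k)}}(\xi)$ is infinitesimal. Let $\pi\in\calO[r]$ be the Hermite interpolant of $q$ on the doubled nodes. By Lemma \ref{temper}(b) we have $q-\pi\lesssim\eta\,\omega^2M(\xi,t)^K$. Hence (E1) and Lemma \ref{growth} give
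$$\pm(q-\pi)\>\preceq\>C\eta\,\omega^2\cosh(\epsilon_1r).$$
Multiplying by a positive monomial of $\calE$, we may replace $e^{\beta t}$ by $e^{\beta r}$, with $|\beta|$ as small as we please. Proposition \ref{taylor} with $\rho=\beta r$ gives $\pi_1\in\calO[r]$ with
$$\pm(e^{\beta r}-\pi_1)\>\preceq\>C\beta^{2k}\omega^2\cosh(K\beta r),$$
where $C,K$ do not depend on $\beta$. Multiply the first inequality by $e^{\beta r}$ and the second by $\pi$, using \ref{rules}(c) and Lemma \ref{growth}. For any given real $\theta>0$ and sufficiently small $\beta$, this yields
$$\pm(qe^{\beta r}-\pi\pi_1)\>\preceq\>\theta\,\omega^2\cosh(2\epsilon_1r).$$
Now apply Step 1 to the two polynomials $\pi\pi_1$ and $\omega^2$.

\emph{Step 3.} In general, split $Z=Z_0\cup\dots\cup Z_m$ according to galaxies, with representatives $\xi_0=\xi,\xi_1,\dots,\xi_m$. Put $D_j=|\xi_j-\xi|$. Fix positive rationals $\kappa\le\min\{1,\epsilon/4\}$ and $\delta$ with $8k\delta\le\kappa$. For $j\ge1$ let
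$$\psi_j\>=\>\chi(Z\smallsetminus Z_j,\xi_j,\delta)^2\;e^{\pm\kappa(t-\xi_j)}\;\Lambda_j\bigl(e^{\delta(t-\xi_j)}\bigr).$$
Here the sign makes the middle factor infinitesimal at $\xi$, and $\Lambda_j$ is the polynomial of degree $<2|Z_j|$ for which $\psi_j-1$ vanishes doubly on $Z_j$. It has finite coefficients. Put $\psi_0=1-\sum_{j\ge1}\psi_j$, which vanishes doubly on $Z\smallsetminus Z_0$. Then
$$\psi_j\>\lesssim\>\Pi_{Z\smallsetminus Z_j}^2\,e^{-\kappa D_j/2+2\kappa|r|}\qquad(0\le j\le m)$$
on all of $R$. For $j\ge1$ this follows from \ref{chi}. For $j=0$ it follows from the remainder formula, since each derivative of $\psi_0$ is $\lesssim e^{2\kappa|r|}$. So $\psi_j^+\pm\psi_j$ is sos, where
$$\psi_j^+\>=\>Ce^{-\kappa D_j/2}\,\chi(Z\smallsetminus Z_j,\xi,\delta)^2\cosh(2\kappa r)$$
and $C$ is a large real number. Let $Q_j,E_j$ be given by Step 2 for $\xi_j$, $Z_j$ and an accuracy $\epsilon'\le\kappa/4$. Put $Q=\sum_j\psi_jQ_j$ and $E=\sum_j\psi_j^+E_j$. The first assertion holds by \ref{rules}(c). Since $N_q(\xi_j)\lesssim e^{\kappa D_j/4}$, we have $E\lesssim\epsilon'\Pi_Ze^{\beta t+4\kappa|r|}$, with a constant that does not depend on $\epsilon'$. Take $\epsilon'$ small.
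\end{proof}

The following lemma will provide the room that is needed to absorb these errors.

\begin{lem}\label{null}
Let $B\ne0$ be a sum of squares in $F\otimes R$, let $\xi$ be a point and $\epsilon>0$ a real number. There is $\chi=\chi(Z,\xi,\delta)$ such that $N_B(\xi)\chi^2\preceq CB\cosh(\epsilon r)$ for some real $C$.
\end{lem}

\begin{proof}
Choose a multiset $Z$ of points with $B\gtrsim N_B\Pi_Z$. For $z\in Z$ put $D_z=1+|z-\xi|$ and $\ell_z=(t-z)/D_z$. Then $|\ell_z|\le(1+|r|)\min\{1,|t-z|\}$. So Lemma \ref{temper}(b) and (E1) give
$$N_B(\xi)\prod_z\ell_z^2\>\preceq\>C\,M(\xi,t)^KB.$$
Let $1-y_z$ be the factor of $\chi$ that belongs to $z$. We have $D_z^2\preceq3(1+r^2)+3(t-z)^2$. Lemma \ref{elem}(c) therefore gives
$$(1-y_z)^2\>\preceq\>6\,\ell_z^2(1+r^2)(1+y_z)^2\>\preceq\>C\ell_z^2(1+r^2)\cosh(2\delta r).$$
Multiply these inequalities, apply Lemma \ref{growth}, and take $\delta$ small.
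\end{proof}

\section{Adjoining exponentials, II}\label{sectexp2}

\begin{thm}\label{stepA}
If $F$ is slow and exact with respect to $t$, then the ring $F[e^{\alpha t}\colon\alpha\in\R]$ is $e^t$-reducible.
\end{thm}

The proof occupies this section.

\begin{lab}\label{setup}
Let $f=\sum_\alpha p_\alpha e^{\alpha t}\ne0$ be non-negative on the interval $I$, with nonzero $p_\alpha\in F\otimes R$. Put $n_\alpha=N_{p_\alpha}e^{\alpha t}$ and $\Phi=\max_\alpha n_\alpha$. Lemma \ref{prep} applies to $f$, and $N_f\asymp\Phi$. Indeed, choose a real polynomial $P$ such that $P-1$ vanishes to high order at $\alpha$, and $P$ vanishes to high order at the other exponents. By the remark after \ref{slow}, the derivatives of $P(D)f-p_\alpha e^{\alpha t}$ of all orders $\ge0$ are infinitesimal compared to $\Phi$. This gives $\Phi\lesssim N_f$, and the converse is clear. So
\begin{equation}\label{fasymp}
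f\>\asymp\>\Phi\,\Pi_Z\quad\text{on }I,
\end{equation}
with $Z$ as in Lemma \ref{prep}(b).

Fix a real $\gamma>0$ such that any two exponents differ by more than $2\gamma$. Lemma \ref{temper}(b) gives
\begin{equation}\label{mono}
\frac{n_\beta}{n_\alpha}(y)\>\gtrsim\>e^{2\gamma(y-x)}\,\frac{n_\beta}{n_\alpha}(x)\qquad(\alpha<\beta,\ x\le y).
\end{equation}
Call a galaxy that meets $I$ \emph{critical} if it contains an endpoint of $I$, or if at least two of the quotients $n_\alpha/\Phi$ are non-infinitesimal on it. By \eqref{mono} there are finitely many critical galaxies. Choose representatives $\xi_0<\dots<\xi_m$ in $I$. The \emph{$i$-th gap} is the set of points between the galaxies of $\xi_{i-1}$ and $\xi_i$. If $I$ is unbounded, there is a last gap to the right of $\xi_m$, and we put $\xi_{m+1}=\infty$.

By continuity, $\Phi=n_{\alpha_i}$ on the $i$-th gap, for a single exponent $\alpha_i$. This equation is a definable condition, so it also holds somewhere in each adjacent critical galaxy. By \eqref{mono}, the $\alpha_i$ increase strictly, and the exponent of an unbounded gap is the largest one. Put $\alpha_0=-\infty$, and put $\alpha_{m+1}=\infty$ if $I$ is bounded.
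\end{lab}

\begin{lab}\label{attached}
Call a term $qe^{\beta t}$, with $q\in F\otimes R$, \emph{attached} if for some $0\le i\le m$ we have
$$\alpha_i<\beta<\alpha_{i+1},\qquad N_q(\xi_i)e^{\beta\xi_i}\lesssim\Phi(\xi_i).$$
Its \emph{margin} is $\min\{\beta-\alpha_i,\alpha_{i+1}-\beta\}$. For each real $\mu$ below the margin, comparison with $n_{\alpha_i}$ and $n_{\alpha_{i+1}}$ shows
\begin{equation}\label{margin}
N_q(\xi_i)\,e^{\beta t}\>\lesssim\>\Phi\,e^{-\mu|t-\xi_i|}\quad\text{on }I.
\end{equation}
All terms of $f$ other than the $p_{\alpha_i}e^{\alpha_it}$ are attached.
\end{lab}

\begin{lab}\label{core}
Until \ref{gapprop} we consider the $i$-th gap. Write $\alpha=\alpha_i$, $p=p_\alpha$ and
$$\tilde f\>=\>e^{-\alpha t}f\>=\>p+\tau.$$
The \emph{core} of the gap is $J=[a,b]$, where $a=\xi_{i-1}+c$ and $b=\xi_i-c$ for a large real $c$. If $b=\infty$, everything that refers to $b$ is to be omitted. Let $d$ denote the distance to the ends of $J$. By \eqref{mono},
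$$\tau^{(j)}\>\lesssim\>N_p\,e^{-2\gamma(d+c)}\quad\text{on }J$$
for each $j$, with constants independent of $c$. In view of \eqref{fasymp}, we can therefore choose $c$ such that $\Pi_Z=1$ and $|\tau|\le\tilde f/4$ at all points of $[a-1,b+1]$ that have finite distance from $a$ or $b$.

Group the elements of $Z$ with real part in $J$ by monads. Real elements of $Z$ in $J$ have even multiplicity, since $f\ge0$, and the others come in conjugate pairs. So the real parts in the $j$-th group form a multiset $Z_j$, taken twice. Choose $z_j\in Z_j$, and put $d_j=d(z_j)$ and $\omega_j=\prod_{z\in Z_j}(t-z)$. The $d_j$ are infinite, and
$$\tilde f\>\gtrsim\>N_p\prod_j\Pi_{Z_j}^2\quad\text{on }J.$$
By ``near $z_j$'' we mean ``in a fixed, sufficiently small real neighborhood of $z_j$''.
\end{lab}

\begin{lem}\label{minorant}
Let $z=z_j$ and $\omega=\omega_j$, or let $z\in\{a,b\}$ and $\omega=1$. There is a sum of squares $B$ in $F\otimes R$ with $B\asymp N_B\asymp N_p$ near $z$, such that
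$$B\omega^2\>\lesssim\>e^{\gamma d(z)}\tilde f\quad\text{on }J.$$
\end{lem}

\begin{proof}
Write $|p|\asymp e^\lambda|P(u)|$ as in Lemma \ref{temper}(a). Near each $z_l$, the quotient $(\tilde f-p)/N_p$ is infinitesimal. Comparing $p$ and $\tilde f$ at small real distances from $z_l$, we see that exactly $2|Z_l|$ roots $\upsilon$ of $P$ make $(\upsilon-u(z_l))/u'(z_l)$ infinitesimal. For each $l$, replace these roots by the $u(z')$, $z'\in Z_l$, each taken twice. The new polynomial $P_1$ has no other roots in $u([a-1,b+1])$, and
$$e^\lambda|P_1(u)|\>\asymp\>N_p\prod_l\Pi_{Z_l}^2\>\lesssim\>\tilde f\quad\text{on }J.$$
Let $\upsilon$ run through the roots of $P_1$, except those that correspond to $\omega$. They satisfy $|u(z)-\upsilon|\gtrsim u'(z)$. Put $\ell_\upsilon=|u-\upsilon|/|u(z)-\upsilon|$. Since $\lambda$ and $\log u'$ are Lipschitz in $v$, there is an even integer $K$ with
\begin{equation}\label{prodbound}
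N_p(z)\,\omega^2\prod_\upsilon\ell_\upsilon\>\lesssim\>e^{K|v-v(z)|}\tilde f\quad\text{on }J.
\end{equation}
The point $z$ divides $J$ into a short side of length $d(z)$ and a long side. Put $m_\upsilon=0$ for real roots beyond the end of the short side, $m_\upsilon=2$ for real roots beyond the end of the long side, and $m_\upsilon=1$ otherwise. The roots with $m_\upsilon=1$ come in equal or conjugate pairs. So
$$B\>=\>N_p(z)\,\bigl(u/u(z)\bigr)^{\pm K}\prod_\upsilon\ell_\upsilon^{m_\upsilon}$$
is a sum of squares in $F\otimes R$. We choose the sign such that the middle factor is $\le1$ on the long side. The assertions near $z$ are clear.

On the long side we have $\ell_\upsilon^{m_\upsilon}\le\ell_\upsilon$ for all $\upsilon$, so \eqref{prodbound} gives $B\omega^2\lesssim\tilde f$. A real root outside $u(J)$ satisfies $|u-\upsilon|\gtrsim u'$ on $J$. So on the short side, \eqref{factor} shows that we lose at most a power of $M(z,t)$, and this is $\lesssim e^{\gamma d(z)}$.
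\end{proof}

We denote these sums of squares by $B_j$, $B_a$ and $B_b$. Fix a real $0<\kappa\le1$ with $(|Z|+1)\kappa\le\gamma$.

\begin{prop}\label{gapprop}
There is $g=p+\sum_\beta q_\beta e^{\beta t}$, a finite sum with $\kappa\le|\beta|\le\gamma$ and $q_\beta\in F\otimes R$, such that
\begin{itemize}
\item[(a)] $g\succeq\theta(B_a+B_b)$ for some real $\theta>0$,
\item[(b)] $g\le(1+Ce^{-\kappa d})\tilde f$ on $J$, for some real $C$,
\item[(c)] all terms $q_\beta e^{(\alpha+\beta)t}$ are attached.
\end{itemize}
\end{prop}

\begin{proof}
Put $\epsilon_j=e^{-2\gamma d_j}$ and $W_j=\epsilon_jB_j\omega_j^2$. Then
\begin{equation}\label{Wj}
W_j\>\lesssim\>e^{-\gamma d_j}\tilde f\quad\text{on }J.
\end{equation}
Let $h_j$ be the Hermite interpolant of $\tau/B_j$ on the doubled nodes $Z_j$. It is a polynomial in $t-z_j$ of degree $<2|Z_j|$, with coefficients $\lesssim\epsilon_j$. Therefore
\begin{equation}\label{hj}
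\tau-B_jh_j\lesssim W_j\ \text{ near }z_j,\qquad B_jh_j\lesssim W_j\ \text{ elsewhere}.
\end{equation}
Put
$$\chi_j=\prod_{z\in Z_j}\bigl(1-e^{\pm\kappa(t-z)}\bigr),\qquad\psi_j=\prod_{z\in Z_j}\bigl(1+e^{\pm\kappa(t-z)}\bigr),$$
with sign $+$ if $d_j=b-z_j$, and sign $-$ otherwise. By Lemma \ref{elem}(c),
$$\chi_j^2h_j\>\preceq\>C\epsilon_j\,\chi_j^2\prod_{z\in Z_j}\bigl(1+(t-z)^2\bigr)\>\preceq\>C_1\epsilon_j\,\omega_j^2\psi_j^2$$
with real constants. So $\sigma_j=C_1W_j\psi_j^2-B_jh_j\chi_j^2$ lies in $\Sigma$. Its term of exponent zero is $p_j=C_1W_j-B_jh_j$. Consider
$$\hat p\>=\>p-\sum_jp_j\>=\>\tilde f-\Bigl(\tau-\sum_jB_jh_j\Bigr)-C_1\sum_jW_j\>\in\>F\otimes R.$$
By \eqref{Wj}, \eqref{hj} and the choice of $J$, we have $\tilde f/2\le\hat p\le2\tilde f$ on $J$. For small real $\theta>0$, condition (E2) gives
$$\hat p-\theta(B_a+B_b)\>\succeq\>(t-a)S_1+(b-t)S_2.$$
Define
$$g\>=\>\hat p+\sum_j\sigma_j+\kappa^{-1}\bigl(S_1e^{-\kappa(t-a)}+S_2e^{-\kappa(b-t)}\bigr).$$
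Its term of exponent zero is $p$, and (a) follows from Lemma \ref{elem}(a).

We have $(t-a)S_1\le2\tilde f$ on $J$, and hence $S_1\lesssim\tilde f$ on $J$, using Lemma \ref{prep}(c) on $[a,a+1]$. The same holds for $S_2$. So these two terms are compatible with (b) and (c). It remains to consider
$$\sigma_j-p_j\>=\>C_1W_j(\psi_j^2-1)+B_jh_j(1-\chi_j^2).$$
On $J$ we have $|1-\chi_j^2|\le\psi_j^2-1\lesssim e^{\gamma d_j-\kappa d}$. By \eqref{Wj} and \eqref{hj}, it follows that $\sigma_j-p_j\lesssim e^{-\kappa d}\tilde f$ away from $z_j$, and that $\sigma_j-p_j-\tau\lesssim W_j\lesssim e^{-\kappa d}\tilde f$ near $z_j$. Away from all $z_j$ we have $\tau\lesssim e^{-\kappa d}\tilde f$. This proves (b).

If the sign in $\psi_j$ is $+$, all terms of $\sigma_j-p_j$ have positive exponent. By the same estimate, each of them is $\lesssim\tilde f$ on $[b-1,b]$. So (c) holds for them by Lemma \ref{prep}(c). The other sign is symmetric.
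\end{proof}

\begin{lab}\label{cutoff}
Now consider all gaps. Let $J_i=[a_i,b_i]$ be their cores, and put $G_i=e^{\alpha_it}g_i$ with $g_i$ from Proposition \ref{gapprop}. Extend $d$ by zero to the part of $I$ outside the cores. For a small rational $\delta>0$ put
$$X_i\>=\>\prod_z\bigl(1-e^{-\delta(t-z)}\bigr)^2\cdot\prod_{z'}\bigl(1-e^{\delta(t-z')}\bigr)^2.$$
Here $z$ runs through $a_i$ and the real parts of $Z$ to the left of $a_i$, and $z'$ runs through $b_i$ and the real parts of $Z$ to the right of $b_i$. In the expansion $X_i=\sum_lc_{il}e^{l\delta t}$, every term is $\lesssim1$ on $J_i$, and $c_{i0}\ge1$. Put
$$f_0\>=\>f-\sum_iX_iG_i/c_{i0}.$$
For small $\delta$, the terms of exponent $\alpha_i$ cancel exactly, and $f_0$ is a sum of attached terms of margin $\ge\delta$. We claim that
\begin{equation}\label{f0}
f_0\>\ge\>\tfrac12e^{-\delta d}f\quad\text{on }I
\end{equation}
if $\delta$ is small enough. On $J_i$ we have
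$$X_iG_i\>\le\>(1-e^{-\delta d})^2(1+Ce^{-\kappa d})f\>\le\>\bigl(1-e^{-\delta d}+C\delta^2d^2e^{-\kappa d}\bigr)f\>\le\>\bigl(1-\tfrac34e^{-\delta d}\bigr)f.$$
On $I\smallsetminus J_i$ put $\varrho=\dist(t,J_i)$, so that $\varrho\ge d$. Every term of $G_i$ has exponent within $\gamma$ of $\alpha_i$, and is $\lesssim\Phi$ around both ends of $J_i$. Comparison with the adjacent gaps gives $G_i\lesssim\Phi e^{-\gamma\varrho}$. Moreover $X_i\le\delta^2\varrho^2e^{2(|Z|+1)\delta\varrho}\,\Pi_Z$. So \eqref{fasymp} implies
$$X_iG_i\>\le\>C\delta^2e^{-\delta d}f\quad\text{on }I\smallsetminus J_i,$$
with $C$ independent of $\delta$. This proves \eqref{f0}. From now on $\delta$ is fixed.
\end{lab}

\begin{lab}
The errors in Proposition \ref{approx} decay more slowly than \eqref{f0} permits, so one more correction is needed. Consider the left end $a=a_i$ of a core. Put $\alpha=\alpha_i$ and $r=t-a$. Choose a rational $\beta$ with $\delta/8<\alpha-\beta<\delta/4$, and let $\chi$ be given by Lemma \ref{null} for $B_a$, the point $a$ and $\epsilon=\delta/8$. Put
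$$T\>=\>\Phi(a)\,e^{\beta r}\chi^2X_i\>\in\>\calE,\qquad Y\>=\>e^{\alpha t-3\delta r/2}B_aX_i.$$
By Lemmas \ref{null} and \ref{elem}(b), and after multiplying $T$ by a small positive real number, we have
$$T\>\preceq\>e^{\alpha t}B_aX_i+Y.$$
The element $Y$ is a sum of attached terms of margin $\ge\delta/2$. It satisfies $Y\lesssim e^{-\delta d}f$ on $I$. On $J_i$ this follows from Lemma \ref{minorant}, and elsewhere it follows as in \ref{cutoff}. Define $T$ and $Y$ symmetrically for the right ends of the cores.

For small real $\theta>0$, Proposition \ref{gapprop}(a) now gives
$$f\>\succeq\>f_1\>:=\>f_0+\theta\sum(T-Y),$$
where the sum is over all ends of cores. By \eqref{f0} we may also assume $f_0-\theta\sum Y\ge\frac14e^{-\delta d}f$ on $I$. There is a finite multiset $Z'$ of points with
$$f_1\>\gtrsim\>\Phi\,\Pi_{Z'}\,e^{-\delta d/3}\quad\text{on }I.$$
Outside the cores this holds by \eqref{fasymp}. On a core, the term $T$ of the nearer end already has this size, by \ref{chi} and Lemma \ref{temper}(b).

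Finally, $f_1$ is the sum of an element of $\calE$ and of finitely many attached terms of margin $\ge\delta/2$. Apply Proposition \ref{approx} to each of these terms, with the corresponding $\xi_i$, the nodes $Z'$ and a small $\epsilon$, and replace the term by $Q-E$. This gives $Q_1\in\calE$ with $f_1\succeq Q_1$. By \eqref{margin} we have
$$f_1-Q_1\>\le\>C\epsilon\,\Phi\,\Pi_{Z'}\,e^{-\delta d/3}\quad\text{on }I,$$
where $C$ does not depend on $\epsilon\le\delta/12$. So $Q_1\ge0$ on $I$ for small $\epsilon$, and Theorem \ref{stepA} is proved.\qed
\end{lab}

\section{Proof of the main theorem}\label{sectproof}

\begin{lab}\label{facts}
Let $\R_{\rm re}$ be the real field with the restriction of $\exp$ to $[0,1]$. This structure is polynomially bounded, with field of exponents $\Q$. For $X\subseteq\calH$, let $\idl X$ be the definable closure of $\R\cup X$ with respect to $\R_{\rm re}$. It is a real closed subfield of $\calH$. We need the following results.
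\begin{itemize}
\item[(F1)] Every element of $\idl X$ is a coordinate of some $y\in\idl X^n$ that solves a system $H\bigl(y,(e^{y_j})_{j\in J}\bigr)=0$ of $n$ polynomial equations over $\R[X]$. Here the $y_j$ $(j\in J)$ are bounded, and the Jacobian matrix with respect to $y$ is invertible. (See \cite{wi} and \cite[Thm.~4.2]{jw}, or \cite[Sect.~12]{bg}.)
\item[(F2)] Every element of $\calH$ is obtained from $t$ by finitely many applications of $\exp$, $\log$ and functions definable in $\R_{\rm re}$ \cite[Thm.~B]{ds}.
\item[(F3)] Let $F=\idl F$ and $L=\idl{F,y_1,\dots,y_k}$, and give both fields the valuation that comes from a convex subring of $\calH$. Then the quotient of the value groups has dimension $\le k$ over $\Q$. If equality holds, the residue fields agree. (This is part of the Wilkie inequality \cite[Sect.~5]{vdd}.)
\item[(F4)] The structure $\R_{\rm an}$ is polynomially bounded, and its definable functions are piecewise composed of field operations, $n$-th roots and restricted analytic functions. Its expansion $\R_{\rm an,exp}$ is o-minimal \cite{dmm}.
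\end{itemize}
\end{lab}

\begin{lem}\label{expansion}
Let $F=\idl F$ satisfy $\log|h|=o(t)$ for all $h\in F^*$. Put $x=e^{-t}$, $G_0=F[x^\alpha\colon\alpha\in\R]$ and $G=\idl{G_0}$. Every $h\in G^*$ has the form $px^\alpha(1+O(x^\epsilon))$ with $p\in F^*$, $\alpha\in\R$ and $\epsilon>0$. For every $N$ there is $h_0\in G_0$ with $h-h_0=O(x^N)$.
\end{lem}

\begin{proof}
We have $h\in\idl{F,x^{\alpha_1},\dots,x^{\alpha_k}}$ for some $\Q$-linearly independent $\alpha_i$. Apply (F3) to the ring of germs that are $O(x^{-\epsilon})$ for all $\epsilon>0$. This gives the first assertion.

Subtracting leading terms repeatedly, we get an expansion of $h$ with coefficients in $F$. We must exclude that its exponents have a finite limit. In the field of germs of $\R_{\rm an,exp}$, let $\tilde F$ be the $\R_{\rm an}$-definable closure of $F$. Its nonzero elements also satisfy $\log|h|=o(t)$. Consider the germs that can be approximated to every order by elements of $\tilde F[x^\alpha\colon\alpha\in\R]$. By Taylor's formula, this set is closed under the operations in (F4). So it contains $G$. Our expansion of $h$ agrees with the one over $\tilde F$, since leading terms are unique.
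\end{proof}

\begin{prop}\label{stepB}
In the situation of Lemma \ref{expansion}, assume that $G$ is a differential field and that $G_0$ is $e^t$-reducible. Then $G$ is $e^t$-reducible.
\end{prop}

\begin{proof}
Let $Z$ be a multiset of $k\ge1$ points, and put $\chi=\prod_{z\in Z}(x-x(z))$. Then $x^k\Pi_Z\lesssim|\chi|\le\Pi_Z$. We will show:
\begin{itemize}
\item[$(*)$] For $h\in G$ and every $N$ there is $P\in G_0\otimes\calO$ with $\pm(h-P)\preceq x^N\chi^2$.
\end{itemize}
This suffices. Indeed, let $f=\sum_{i=1}^nc_ih_i$ be non-negative on an interval $I$, where the $h_i\in G$ are linearly independent and $\max|c_i|=1$. Inverting the Wronskian matrix of the $h_i$ shows $N_f\gtrsim x^c$ for some real $c$. By Lemma \ref{prep} we have $f\gtrsim x^c\chi^2$ on $I$, for suitable $Z$. For $N>c$, the element $f_1=\sum_ic_iP_i-nx^N\chi^2$ of $G_0\otimes R$ then satisfies $f\succeq f_1$, and $f_1\ge0$ on $I$.

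To prove $(*)$, say that an element has \emph{order} $N$ if it is an $\calO$-linear combination of germs that are $O(x^N)$. For such $g$, the elements $Cx^N\pm g$ are sos for some real $C$. So rule \ref{rules}(c) applies with $g^+=Cx^N$. Recall also that $G_0$ satisfies (E1), by Lemma \ref{redexact}.

Let $h$ be a coordinate of a solution $y$ as in (F1), with $H$ defined over $G_0$ and with Jacobian matrix $\calJ$. For $j\in J$, subtract from $y_j$ the constant term of its expansion. This term and its exponential lie in $F$. So we may assume $y_j=O(x^\epsilon)$ for $j\in J$, with $\epsilon>0$.

Let $L$ be large. Below, $c$ denotes exponents that do not depend on $L$, while the real constants $C$ may depend on $L$. By Lemma \ref{expansion} we can write $y_i=y_i^0+x^L\varphi_i$, with $y_i^0\in G_0$ and $\varphi_i=O(x^{2k})$. The first $2k$ derivatives of $\varphi_i$ with respect to $x$ are bounded. Replace $\varphi_i$ by its Hermite interpolant in the variable $x$ on the doubled nodes $x(z)$, and call the result $P_i\in G_0\otimes\calO$. The error $e_i=y_i-P_i$ has order $L$, and $e_i\lesssim x^L\chi^2$. Put
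$$m\>=\>x^L\chi^2+\sum_ie_i^2.$$
This is an sos with $m\lesssim x^L\chi^2$. Call $g$ \emph{small} if $\pm g\preceq Cx^{-c}m$.

For $j\in J$, consider the multiset that consists of the $y_j(z)$, $z\in Z$, and of $L'\ge L/\epsilon$ copies of $0$. Let $\pi_j$ be the Hermite interpolant of $\exp$ on this multiset, taken three times. Both $\exp-\pi_j$ and $\exp-\pi_j'$ vanish doubly on it. So Proposition \ref{taylor} gives
$$\pm\bigl(e^{y_j}-\pi_j(y_j)\bigr),\ \pm\bigl(e^{y_j}-\pi'_j(y_j)\bigr)\>\preceq\>Cx^L\prod_{z\in Z}(y_j-y_j(z))^2.$$
Moreover
$$\prod_z(y_j-y_j(z))^2\>\preceq\>2\prod_z(P_j-y_j(z))^2+Ce_j^2\>\preceq\>Cx^{-2k}\chi^2+Ce_j^2.$$
The last step holds by (E1) for $G_0$, since $|y_j-y_j(z)|\le\min\{1,|t-z|\}$. So both interpolation errors are small.

Let $\tilde H(Y)=H\bigl(Y,(\pi_j(Y_j))_{j\in J}\bigr)$, a polynomial map over $G_0\otimes\calO$. We have just seen that the entries of $\tilde H(y)$ and of $D\tilde H(y)-\calJ$ are small. By Taylor's formula,
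$$\tilde H(P)\>=\>\tilde H(y)-D\tilde H(y)\,e+\sum_{i,l}b_{il}\,e_ie_l.$$
The $b_{il}$ have order $-c$, since only the degrees in the bounded variables depend on $L$. Therefore $\calJ e+\tilde H(P)$ is small. In particular $\tilde H(P)\lesssim x^{L-c}\chi^2$ at all points. By (E1) for $G_0$, it follows that $\tilde H(P)$ is small. So $\calJ e$ is small, and hence so is $e$, since $\calJ$ is invertible over $G$.

Multiplying $\pm e_i\preceq Cx^{-c}m$ by $e_i$ gives $\sum_ie_i^2\preceq Cx^{L-c}m\preceq m/2$, for large $L$. Thus $m\preceq2x^L\chi^2$, and $\pm e_i\preceq Cx^{L-c}\chi^2$. This proves $(*)$.
\end{proof}

\begin{lab}\label{scale}
The following is a variant of van der Hoeven's transbases \cite{vdh}. Let $w_1,\dots,w_n\in\calH$ tend to $+\infty$, and put
$$s_i=\log w_i,\qquad F_0=\R,\qquad F_i=\idl{w_j^\alpha\colon j\le i,\ \alpha\in\R}.$$
We call $(w_i)$ a \emph{scale} if $s_i=o(s_{i+1})$ and $s_{i+1}\in F_i$ for $1\le i<n$. By induction on $i$, Lemma \ref{expansion} applies to $F_{i-1}\subseteq F_i$ with the parameter $s_i$, and every $h\in F_i^*$ is asymptotic to a monomial $c\,w_1^{\alpha_1}\cdots w_i^{\alpha_i}$. Differentiating the systems in (F1) shows, again by induction, that $F_i$ is closed under $d/dw_1$. So it is closed under $d/dh$ for every non-constant $h\in F_i$, and under $d/ds_i=w_i\,d/dw_i$.
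\end{lab}

\begin{lem}\label{scaleexists}
Every finite subset of $\calH$ lies in the field $F_n$ of some scale.
\end{lem}

\begin{proof}
Start with the scale $(t)$. By (F2) it suffices to show that, for $g\in F_n$, the scale can be enlarged such that its field contains $e^g$, or $\log g$ if $g>0$. We have $\log g\in F_n+\R s_1$, so for the logarithm we put $s_1$ in front of the scale.

For the exponential, note that $s_1=o(g)$ if $g$ is unbounded. If $g/s_i$ has a finite nonzero limit $c$, then $i\ge2$, and we may replace $g$ by $g-cs_i\in F_n$. This can happen only finitely often. If $g$ is now bounded, then $e^g\in F_n$. Otherwise we may assume $g>0$. Then there is $i\ge1$ with $s_i=o(g)$, and with $g=o(s_{i+1})$ if $i<n$. Taking constant terms with respect to $w_n,\dots,w_{i+1}$ gives $g_0\in F_i$ with $g-g_0\to0$. Insert $e^{g_0}$ after $w_i$.
\end{proof}

\begin{lab}
We can now prove Theorem \ref{nns}. By Lemmas \ref{redexact} and \ref{scaleexists}, it suffices to show for each scale that $F_i$ is $w_i$-reducible. Use induction on $i\ge1$, and take $s_i$ as the parameter, see \ref{param}. So $s_i=t$ and $w_i=e^t$.

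If $i=1$, apply Theorem \ref{stepA} to the slow exact field $\R(t)$. It follows that the subring $F_0[e^{\R t}]$ is $e^t$-reducible. If $i\ge2$, then $F_{i-1}$ is exact with respect to $t$, by induction and Lemma \ref{redexact}. It is also slow, with $u=t$ for $i=2$ and with $u=w_{i-1}$ for $i\ge3$. So $F_{i-1}[e^{\R t}]$ is $e^t$-reducible, by Theorem \ref{stepA}. In both cases, Proposition \ref{stepB} shows that $F_i$ is $e^t$-reducible. This proves Theorem \ref{nns}, and with it Theorems \ref{main2} and \ref{main}.\qed
\end{lab}

\section{Scalar cones are not enough}\label{sectscalar}

Besides $\calK_1$, conic optimization commonly uses the power cones $\{x^\theta y^{1-\theta}\ge|z|,\ x,y\ge0\}$ with real $0<\theta<1$. The following argument adapts the neighborliness obstructions of \cite{fa,av,sa}.

\begin{prop}\label{scalar}
Let $0<\alpha_1<\dots<\alpha_4$, with some ratio $\alpha_i/\alpha_j$ irrational. Let $K$ be the convex hull of the curve $\gamma(x)=(x^{\alpha_1},\dots,x^{\alpha_4})$, $1\le x\le2$. Then $K$ is not a linear image of an affine section of a finite product of psd cones, exponential cones and power cones.
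\end{prop}

\begin{proof}
Assume $K=\pi(L\cap C)$, with $C$ such a product and $L$ an affine subspace. Replace $C$ by its smallest face that contains $L\cap C$. Then $L$ meets the relative interior of $C=C_0\times C_1\times\dots\times C_m$, where $C_0$ is semialgebraic and the other factors are exponential or power cones. By conic duality, every affine function $f$ with minimum zero on $K$ satisfies $f\circ\pi=\idl{b(f),\cdot}$ on $L$, for some $b(f)\in C^*$.

Choose a definable lift $a(x)\in L\cap C$ of $\gamma(x)$. Each $C_j$, $j\ge1$, has dimension three and only finitely many faces of dimension two. By o-minimality there is an open interval $U$ such that, for each $j\ge1$, one of two cases occurs. Either $a_j(U)$ lies in a fixed proper face of $C_j$, which is polyhedral. Or $a_j(x)+a_j(x')$ is an interior point of $C_j$ for all $x\ne x'$ in $U$.

By Descartes' rule, for $x\ne x'$ in $U$ there is a nonzero affine function $f_{x,x'}\ge0$ on $K$ such that $f_{x,x'}\circ\gamma$ has double zeros at $x$ and $x'$. In the second case we get $b_j(f_{x,x'})=0$. Let $C'$ be the product of $C_0$ and of the faces from the first case. The set
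$$K'\>=\>\bigl\{y\in\R^4\colon\exists\,a\in C'\ \ \forall x\ne x'\in U\ \ f_{x,x'}(y)=\idl{b(f_{x,x'}),a}\bigr\}$$
is convex and semialgebraic. It contains $\gamma(U)$, and all $f_{x,x'}$ are non-negative on it.

For fixed $x$, the $f_{x,x'}$ span a space of dimension at least three. Otherwise the Wronskian of two linearly independent analytic functions would vanish at all $x'$. So the normal cone of $K'$ at $\gamma(x)$ has dimension $\ge3$. The elements of $K'$ with this property form a semialgebraic set. It has dimension $\le1$, since the normal vectors are orthogonal to each of its smooth strata. Hence $\gamma(U)$ lies on an algebraic curve. This is impossible, because $x^{\alpha_i}$ and $x^{\alpha_j}$ are algebraically independent.
\end{proof}

\end{document}
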